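\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\vphi}{{\varphi}}
\newcommand{\wt}[1]{{\widetilde{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

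\title[The sharp rate in the two-phase problem]{The sharp rate in the two-phase problem for harmonic measure in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{31B15, 28A75, 60J45}

\begin{abstract}
The harmonic measures of two disjoint domains in $\R^{n+1}$ are mutually singular outside an $n$-rectifiable set, on which they have densities $k_1,k_2$. We prove uniform bounds for the local integrals of $(k_1k_2)^\alpha$, with an exponent $\alpha<1/2$ that depends neither on the domains nor on the dimension. For all large $n$ this gives the optimal rate in the two-phase theorem: all but $\delta$ of the common part of the two measures is carried by a rectifiable set of measure $O(\delta^{-n})$, exactly as for two half-spaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The two-phase problem for harmonic measure asks what can be said about the part of the boundary that is charged from two different sides. Answering a question of Bishop \cite{Bi2}, Azzam, Mourgoglou and Tolsa \cite{AMT1} showed that it is rectifiable when the domains satisfy the capacity density condition, and together with Volberg \cite{AMTV} they removed this condition. In this paper we study how much surface area is needed to carry the common part of the two measures. We obtain a power bound whose exponent is independent of the dimension, and in high dimensions we deduce the best possible global bound.

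We first fix some notation. Let $n\geq2$, let $\Omega^1,\Omega^2\subset\R^{n+1}$ be disjoint domains, and let $\omega^i$ be the harmonic measure of $\Omega^i$ with pole $x_i$, restricted to $\R^{n+1}$. After a dilation, for some $r_0>0$,
\begin{equation}\label{e:poles}
|x_1-x_2|=1\quad\text{and}\quad B(x_i,r_0)\subset\Omega^i,\quad i=1,2.
\end{equation}
Nothing else is assumed about the domains. By Theorem A below there is an $n$-rectifiable set $F\subset\partial\Omega^1\cap\partial\Omega^2$ such that $\omega^1\perp\omega^2$ outside $F$ and
\[
\omega^i|_F=k_i\,\HH^n|_F,\qquad 0<k_i<\infty .
\]
The common part of the two measures is $\omega^1\wedge\omega^2=\min(k_1,k_2)\,\HH^n|_F$. The Cauchy--Schwarz inequality gives $\int_F(k_1k_2)^{1/2}d\HH^n\leq1$, which does not prevent the common part from being spread over an arbitrarily large area. Any exponent below $1/2$ does prevent this. The main theorem provides one.

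\begin{theorem}\label{t:main}
There is an absolute constant $\alpha_0<1/2$ with the following property. For $n\geq 2$, let $\Omega^1,\Omega^2\subset\R^{n+1}$ be disjoint domains satisfying \eqref{e:poles}. For $R\geq1$, let $F_R=\{x\in F:R\leq1+|x-x_1|<2R\}$. Then $k_1k_2\leq CR^{-2(n+1)}$ at $\HH^n$-a.e.\ point of $F_R$, and
\begin{equation}\label{e:main}
\int_{F_R}(k_1k_2)^{\alpha_0}\,d\HH^n\leq C\,R^{\,n-2\alpha_0(n+1)},
\end{equation}
where $C$ depends only on $n$ and $r_0$.
\end{theorem}

The pointwise bound comes from the Alt--Caffarelli--Friedman formula, and the content of the theorem is \eqref{e:main}. Since $\alpha_0$ is independent of $n$, there is an absolute constant $n_0$ such that $\alpha_0<\frac n{2n+2}$ for $n\geq n_0$. In these dimensions no pair of domains is worse than two half-spaces.

\begin{corollary}\label{coro1}
Under the assumptions of Theorem \ref{t:main}, suppose that $n\geq n_0$. Then the following hold, with constants depending only on $n$ and $r_0$, and in {\rm(b)} on $\alpha$.
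\begin{itemize}
\item[(a)] $\HH^n(\{x\in F:k_1(x)k_2(x)>t\})\leq C\,t^{-\frac n{2n+2}}$ for all $t>0$.
\item[(b)] $\int_F(k_1k_2)^\alpha\,d\HH^n\leq C$ for all $\alpha>\frac n{2n+2}$.
\item[(c)] For every $\delta>0$ there is an $n$-rectifiable set $\Sigma\subset F$ such that
\[
\HH^n(\Sigma)\leq C\,\delta^{-n}\quad\text{and}\quad(\omega^1\wedge\omega^2)(\R^{n+1}\setminus\Sigma)\leq\delta .
\]
\end{itemize}
\end{corollary}

\begin{corollary}\label{coro2}
There is an absolute constant $M$ such that, under the assumptions of Theorem \ref{t:main}, for all $n\geq2$, $R\geq1$ and $\delta>0$ there is an $n$-rectifiable set $\Sigma\subset F$ with
\[
\HH^n(\Sigma)\leq C(n,r_0,R)\,\delta^{-M}\quad\text{and}\quad(\omega^1\wedge\omega^2)(B(x_1,R)\setminus\Sigma)\leq\delta.
\]
\end{corollary}

Each part of Corollary \ref{coro1} is sharp. For complementary half-spaces with symmetric poles, $F$ is a hyperplane and $k_1=k_2\approx_n(1+|x-x_1|)^{-n-1}$. The two sides of (a) are then comparable for small $t$, the integral in (b) diverges for $\alpha\leq\frac n{2n+2}$, and a set of measure $R^n\geq1$ misses at least $c_n/R$ of the common part.

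We expect Corollary \ref{coro1} to hold for every $n\geq2$, and this would follow from \eqref{e:main} with some $\alpha_0<1/3$. The proof below gives no useful numerical value of $\alpha_0$. So for $2\leq n<n_0$ we obtain Theorem \ref{t:main} and Corollary \ref{coro2}, but the optimal exponent remains open.

Let us recall the earlier results. The planar case is due to Bishop \cite{Bi1}. In higher dimensions, Kenig, Preiss and Toro \cite{KPT} proved that for two-sided NTA domains the common part is carried by a set of dimension $n$. The final qualitative statement, from \cite{AMT1} and \cite[Theorem 1.1]{AMTV}, reads as follows.

\begin{theorema}
For $n\geq2$, let $\Omega^1,\Omega^2\subset\R^{n+1}$ be disjoint domains, and let $E\subset\partial\Omega^1\cap\partial\Omega^2$ be a Borel set on which $\omega^1\ll\omega^2\ll\omega^1$. Then $E$ has an $n$-rectifiable subset $F$ with $\omega^1(E\setminus F)=0$ on which $\omega^1$, $\omega^2$ and $\HH^n$ are mutually absolutely continuous.
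\end{theorema}

The closest published quantitative result that we know is \cite[Theorem 1.1]{AMT2}, which we state in abridged form.

\begin{theoremb}
Let $\Omega^1,\Omega^2$ be disjoint domains with the capacity density condition, let $B$ be a ball centered on $\partial\Omega^1\cap\partial\Omega^2$ whose diameter is at most that of each boundary, and let $x_i\in\frac14B\cap\Omega^i$. Suppose that for $E\subset B$ the inequality $\omega^1(E)\leq\ve\,\omega^1(B)$ implies $\omega^2(E)\leq\ve'\omega^2(2B)$, with $\ve'$ small enough. Then a uniformly rectifiable set meets $\partial\Omega^1\cap\partial\Omega^2\cap B$ in a set whose two harmonic measures are bounded below.
\end{theoremb}

Both theorems rest on compactness arguments and on the Riesz transform criterion of Girela-Sarri\'on and Tolsa \cite{GT}, which give no control of the dependence on the dimension. We use Theorem A only for the existence of $F$ and of the densities. To prove \eqref{e:main} we replace balls by Brownian motion stopped at an exponential time, and doubling and covering arguments by hypercontractivity. Gaussian methods were brought to the study of harmonic measures of disjoint domains by Tsirelson \cite{Ts}, in his theorem on triple points.

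The plan is the following. At each scale we form a smoothed version $G$ of $\sqrt{\omega^1\omega^2}$ and a smoothed version $\cA$ of surface measure, the latter through the Gaussian isoperimetric function. We then follow the integral of $G^{1-\ve}\cA^\ve$ as the scale decreases. The loss in $G$ lowers this integral, and the gain in $\cA$ raises it by at most a small multiple of a flatness coefficient (Sections \ref{s:func} and \ref{s:trace}). In Section \ref{s:decay} we show that the flatness coefficients decay, up to errors bounded by the loss in $G$. For small $\ve$ the loss wins (Section \ref{s:proof}).

\section{Preliminaries}\label{s:prelim}

We write $X\lesssim Y$ if $X\leq CY$ for an \emph{absolute} constant $C$, and $X\approx Y$ if $X\lesssim Y\lesssim X$. Any other dependence is shown by a subscript. We work in $\R^N$, $N\geq3$; in the application, $N=n+2$.

\subsection{Gaussian averages}
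Let $W$ be a standard Brownian motion in $\R^N$, and set
\[
P_tf(x)=\E f(x+W_t),\qquad R_t=\frac1t\int_0^\infty e^{-\sigma/t}P_\sigma\,d\sigma .
\]
These operators are symmetric and commute. Inequalities between operators refer to their action on nonnegative functions. For $t<T$, elementary computations with exponential densities give
\begin{equation}\label{e:res}
R_t-I=\tfrac t2\Delta R_t,\qquad R_T=\kappa_{t,T}R_t,\quad\text{where }\ \kappa_{t,T}=\tfrac tT\,I+\bigl(1-\tfrac tT\bigr)R_T,
\end{equation}
and
\[
R_t\leq\tfrac Tt R_T,\qquad R_tR_T\leq\bigl(1-\tfrac tT\bigr)^{-1}R_T,\qquad P_sR_T\leq e^{s/T}R_T .
\]
The last three inequalities will be used without comment. Under the kernel of $R_t$, the displacement in a fixed direction has density $(2t)^{-1/2}e^{-|r|\sqrt{2/t}}$.

Nelson's hypercontractive inequality \cite{Ne} states that
\begin{equation}\label{e:nelson}
\|P_sf(x+W_\sigma)\|_{r}\leq\|f(x+W_{\sigma+s})\|_{p}\quad\text{if }1<p\leq r\text{ and }\frac{r-1}{p-1}\leq\frac{\sigma+s}\sigma .
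\end{equation}
It implies that the $L^5$ and $L^2$ norms of a Gaussian polynomial of degree at most $2$ are comparable. Differentiating the heat kernel and using H\"older's inequality, we get
\begin{equation}\label{e:deriv}
|\nabla^jP_tf|\lesssim t^{-j/2}\,(P_t|f|^{5/4})^{4/5},\qquad j=0,1,2,
\end{equation}
where the Hessian carries the Hilbert--Schmidt norm. We also need the following consequence of Borell's reverse hypercontractive inequality \cite{Bo}. If $X,X'$ are standard Gaussian vectors with correlation in $[0,1-\eta]$, then
\begin{equation}\label{e:borell}
\PP(X\in E)\geq\eta,\ \ \PP(X'\in E')\geq\eta\quad\Longrightarrow\quad\PP(X\in E,\,X'\in E')\gtrsim_\eta1 .
\end{equation}

Let $\Phi$ be the normal distribution function and let $\cI=\Phi'\circ\Phi^{-1}$. This function is concave on $[0,1]$, and $\mu(1-\mu)\lesssim\cI(\mu)\leq1$. Given the indicator function $\chi$ of a Borel set, denote
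\[
J_s=s^{-1/2}\,\cI(P_s\chi).
\]
The next lemma is obtained by keeping track of the deficit in the inequality $|\nabla P_s\chi|\leq J_s$ of Bakry and Ledoux \cite{BL}.

\begin{lemma}\label{l:iso}
Let $\ell$ be affine with $\theta=|\nabla\ell|>0$, and let $h=|\ell|\,|\chi-\one_{\{\ell>0\}}|$. Then
\begin{itemize}
\item[(a)] $P_\sigma J_s\leq\sqrt{(s+\sigma)/s}\;J_{s+\sigma}$;
\item[(b)] $P_\sigma J_s\leq J_{s+\sigma}+(\theta s)^{-1}P_{s+\sigma}h$;
\item[(c)] $s^{-1/2}\lesssim J_s(y)+(\theta s)^{-1}P_sh(y)$ whenever $|\ell(y)|\leq2\theta\sqrt s$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Jensen's inequality. Let $\nu=\nabla\ell/\theta$, $Z=\nu\cdot W_s/\sqrt s$, $\mu=P_s\chi(y)$ and $f(r)=\E(Z+r)_+-r\mu$, so that $\inf_rf(r)=\cI(\mu)$. For every real $r$,
\[
\sqrt s\,\partial_\nu P_s\chi(y)=\E[Z\chi(y+W_s)]=f(r)-\E\bigl[|Z+r|\,|\chi(y+W_s)-\one_{\{Z+r>0\}}|\bigr].
\]
Hence $\partial_\nu P_s\chi\leq J_s$. The choice $r=\ell(y)/(\theta\sqrt s)$ gives
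\[
J_s(y)\leq s^{-1/2}f(r)=\partial_\nu P_s\chi(y)+(\theta s)^{-1}P_sh(y).
\]
Applying $P_\sigma$ proves (b). Part (c) holds because $f(r)\geq\E(Z+r)_+-r_+\gtrsim1$ for $|r|\leq2$.
\end{proof}

\subsection{Subharmonic functions}
If $u\geq0$ is subharmonic, then $u\leq P_su$, and $\|u(x+W_\sigma)\|_p$ is nondecreasing in $\sigma$ for $p\geq1$.

\begin{lemma}\label{l:small}
There is an absolute constant $A\geq100$ such that the following holds. Let $u\geq0$ be subharmonic, with $R_{At}(u^{3/2})(x)\leq1$, and let $\pi=R_{At}\one_{\{u>0\}}(x)$. Then
\[
\|u(x+W_\sigma)\|_2\leq e^{2\sigma/(At)}\ \text{ for all }\sigma>0,\qquad R_t(u^2)(x)\lesssim\pi^{20}.
\]
\end{lemma}

\begin{proof}
Rescale so that $At=1$, and let $U(\sigma)=\|u(x+W_\sigma)\|_2$. By monotonicity, $P_\sigma(u^{3/2})(x)\leq e^\sigma$. By \eqref{e:nelson} and H\"older's inequality, for $\sigma'\geq2\sigma$,
\begin{equation}\label{e:U}
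U(\sigma)\leq\|u(x+W_{\sigma'})\|_{3/2}\leq U(\sigma')\,\PP(u(x+W_{\sigma'})>0)^{1/6}.
\end{equation}
The first assertion follows. For the second we may assume $0<\pi\leq1/2$. Let $k=132$ and $L=4^{-k-1}\log(1/\pi)$. For $1\leq i\leq k$ there is $\sigma_i\in[4^iL,2\cdot4^iL]$ with
\[
\PP(u(x+W_{\sigma_i})>0)\leq L^{-1}e^{2\cdot4^kL}\pi\lesssim\pi^{1/2}.
\]
Iterating \eqref{e:U}, we get $U(L)\lesssim\pi^{k/12}U(\sigma_k)\lesssim\pi^{10}$. Thus
\[
R_{1/A}(u^2)(x)\leq U(L)^2+A\int_L^\infty e^{(4-A)\sigma}d\sigma\lesssim\pi^{20}
\]
if $A$ is large enough.
\end{proof}

\begin{definition}
A \emph{pair} consists of two nonnegative subharmonic functions $u^+,u^-$ on $\R^N$, neither identically zero, such that $u^+u^-=0$ a.e.\ and $u^\pm(x)=O(e^{|x|})$. We write $\chi=\one_{\{u^+>0\}}$.
\end{definition}

Every point is a Lebesgue point of a locally bounded subharmonic function, so in fact $u^+u^-=0$ everywhere. We only consider scales $T\leq T_0(N)$, with $T_0(N)$ so small that all the averages below converge.

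\begin{lemma}\label{l:acf}
Let $u^\pm\geq0$ be subharmonic in $B(x,1)$, with $u^+u^-=0$. For $0<r\leq1$,
\[
\sup_{B(x,r)}u^+\cdot\sup_{B(x,r)}u^-\lesssim_Nr^2\sup_{B(x,1)}u^+\cdot\sup_{B(x,1)}u^- .
\]
\end{lemma}

\begin{proof}
We may assume that $r\leq1/20$ and $u^\pm\leq1$. For $t>0$ the sets $\{u^\pm\geq t\}$ are relatively closed and disjoint. By mollifying $(u^\pm-t)_+$ we may therefore assume that $u^\pm$ are smooth. If the left side is positive, they have a common zero $x'\in B(x,r)$. By the Alt--Caffarelli--Friedman formula (\cite{ACF}, \cite[Theorem 12.3]{CS}), the product
\[
\prod_\pm\frac1{s^2}\int_{B(x',s)}\frac{|\nabla u^\pm(y)|^2}{|y-x'|^{N-2}}\,dy
\]
is nondecreasing in $s$. At $s=1/4$ it is $\lesssim_N1$, because $2|\nabla u^\pm|^2\leq\Delta(u^\pm)^2$. Denoting means over $B(x,2r)$ by bars and using Poincar\'e's inequality, we get
\[
\overline{u^+}\;\overline{u^-}=-\overline{(u^+-\overline{u^+})(u^--\overline{u^-})}\lesssim_Nr^2\Bigl(\overline{|\nabla u^+|^2}\;\overline{|\nabla u^-|^2}\Bigr)^{1/2}\lesssim_Nr^2 .
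\]
The sub-mean value inequality concludes the proof.
\end{proof}

\section{Flatness coefficients and an almost monotone quantity}\label{s:func}

In Sections \ref{s:func}--\ref{s:decay} we fix a pair and a number $0<\ve\leq1/2$. The implicit constants do not depend on $\ve$. We also set
\[
q=100,\qquad a=\frac1{100A}.
\]

\subsection{Flatness coefficients}
\begin{definition}
A \emph{model} is a triple $(c,\ell,\Theta)$, where $c,\Theta>0$ and $\ell$ is an affine function with $\theta:=|\nabla\ell|\leq\Theta$. To a model we associate the functions
\[
v=c\,u^+-c^{-1}u^-,\qquad e_T=\frac{(v-\ell)^2}{|\ell|+\Theta\sqrt T}+(\Theta-\theta)\sqrt T,\qquad h=|\ell|\,|\chi-\one_{\{\ell>0\}}| .
\]
The flatness coefficients are the following infima over all models:
\[
\psi_T(x)=\inf\frac{R_Te_T(x)}{\Theta^\ve\,T},\qquad\wt\psi_T(x)=\inf\frac{R_T(e_T+h)(x)}{\Theta^\ve\,T}.
\]
\end{definition}

The infima can be taken over a countable dense family of models, so these functions are measurable. Where $h\neq0$ we have $|v-\ell|\geq|\ell|$, and hence
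\begin{equation}\label{e:hcrude}
h\leq\beta\,\Theta\sqrt T+2\beta^{-1}e_T\quad\text{for }0<\beta\leq1 .
\end{equation}
The estimates of Sections \ref{s:func}--\ref{s:decay} are homogeneous. Replacing $u^\pm$ by $c^{\pm1}u^\pm(\sqrt T\,\cdot)/(\Theta\sqrt T)$, we may prove them for $T=c=\Theta=1$. We then say that the model is \emph{normalized}, and we write $e=e_1$.

\begin{lemma}\label{l:minor}
Consider a normalized model, and let $t\leq1/A$. Suppose that $R_{At}e(y)\lesssim\beta^2\lesssim1$, and let $p=1+|\ell(y)|$. Then $R_{At}|v|^{3/2}(y)\lesssim p^{3/2}$, and
\[
\bigl(R_t(u^+)^2(y)\cdot R_t(u^-)^2(y)\bigr)^{1/4}\lesssim_tp\,\Bigl(e^{-|\ell(y)|/\sqrt{2At}}+\frac{\beta^2}p\Bigr)^5 .
\]
\end{lemma}

\begin{proof}
The first bound follows from $|v|\leq|\ell|+\sqrt{e\,(1+|\ell|)}$ and H\"older's inequality. By Lemma \ref{l:small}, $R_t(u^\pm)^2(y)\lesssim p^2$, which settles the case $|\ell(y)|\leq1$. If, say, $\ell(y)>1$, then at a point where $u^->0$ either $\ell\leq\ell(y)/2$ or $e\gtrsim p$. So
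\[
R_{At}\one_{\{u^->0\}}(y)\lesssim e^{-\ell(y)/\sqrt{2At}}+\beta^2/p,
\]
and we apply Lemma \ref{l:small} again.
\end{proof}

\subsection{Smoothed mass and area}
Let
\[
m_t^\pm=\frac{R_tu^\pm-u^\pm}t=\tfrac12R_t\Delta u^\pm>0,\qquad g_t=\sqrt{m_t^+m_t^-}.
\]
By \eqref{e:res}, $m_T^\pm=\kappa_{t,T}m_t^\pm$. So, by the Cauchy--Schwarz inequality,
\[
d_T:=g_{aT}-\kappa_{aT/q,\,aT}\;g_{aT/q}\geq0 .
\]
Let $S_T$ be the sum of two independent exponential variables with means $T/4$ and $aT$. Define
\[
G_T=R_{T/4}\,g_{aT},\qquad\cA_T=\E\,J_{S_T},\qquad\cB_T=G_T^{1-\ve}\cA_T^{\ve},\qquad w_T=(\cA_T/G_T)^\ve,
\]
and $\kappa_T=\kappa_{T/(4q),\,T/4}\;\kappa_{aT/q,\,aT}$. Note that $0<\cA_T\lesssim T^{-1/2}$ and
\begin{equation}\label{e:Gloss}
\kappa_TG_{T/q}=G_T-R_{T/4}\,d_T .
\end{equation}

\begin{lemma}\label{l:GA}
For a normalized model let $\vphi=R_1(e+h)$. Then $G_1\lesssim\cA_1+\vphi$. If $\theta\geq1/2$, then also $e^{-6|\ell|}\lesssim\cA_1+\vphi$.
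\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{e:gpoint}
g_a\lesssim e^{-30|\ell|}+R_{Aa}e .
\end{equation}
At a point $y$ where $R_{Aa}e(y)\leq1$, this follows from Lemma \ref{l:minor} with $t=a$, since $m_a^\pm\lesssim R_au^\pm$. Otherwise we replace $\Theta$ by $R_{Aa}e(y)$ and normalize again. The new value of $R_{Aa}e(y)$ is at most $2$, and the same lemma gives $g_a(y)\lesssim R_{Aa}e(y)$ in the original normalization.

If $\theta<1/2$, then $\vphi\geq1/2$ and we are done by \eqref{e:gpoint}. Let $\theta\geq1/2$. Under the kernel of $R_{1/4}$, the logarithm of the density of $\ell$ is $6$-Lipschitz. Thus
\[
R_{1/4}(e^{-30|\ell|})+e^{-6|\ell|}\lesssim R_{1/4}\one_{\{|\ell|\leq\sqrt a\}} .
\]
By Lemma \ref{l:iso}(c) and then (b), the right side is
\[
\lesssim\int_a^{2a}R_{1/4}(J_s+P_sh)\,ds\lesssim\int_a^{2a}\!\int_0^\infty e^{-4\sigma}J_{s+\sigma}\,d\sigma\,ds+R_1h\lesssim\cA_1+\vphi .\qedhere
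\]
\end{proof}

\begin{lemma}\label{l:bellman}
We have
\[
\kappa_T\cB_{T/q}\leq\cB_T-\tfrac12\,w_T\,R_{T/4}d_T+C\,\ve\log(1/\ve)\,\wt\psi_T .
\]
\end{lemma}

\begin{proof}
Fix a point and a normalized model, let $\vphi$ be as above, and drop the subscript $T=1$. Let $\Gamma=(\kappa\cA_{1/q}-\cA)_+$ be the gain of area. We claim that
\begin{equation}\label{e:gain}
\Gamma\lesssim\vphi\qquad\text{and}\qquad\Gamma\lesssim L\,\cA+e^{-L^2}\vphi\quad\text{for all }L\geq1 .
\end{equation}
Write $\kappa=\E P_\sigma$, where the law of $\sigma$ is an atom at $0$ plus a density $\lesssim e^{-4\sigma}$. Let $S'=S_{1/q}$ be independent of $\sigma$; its density is $\lesssim se^{-4qs}$. By \eqref{e:res}, $S=S'+\sigma$ has the law of $S_1$, whose density is $\approx\min(s,1)e^{-4s}$. Computing the convolutions, we find that for $f\geq0$,
\[
\E\bigl[\sqrt{S/S'}\,f(S)\bigr]\lesssim\E\bigl[(1+\sqrt S)f(S)\bigr],\qquad\E\bigl[(1+1/S')f(S)\bigr]\lesssim\int_0^\infty f(s)e^{-4s}ds .
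\]
Now $\kappa\cA_{1/q}-\cA=\E[P_\sigma J_{S'}-J_S]$. For any $L\geq0$, the event $\{S\geq L^2\}$ contributes $\lesssim e^{-L^2}\vphi$. This follows from Lemma \ref{l:iso}(b) if $\theta\geq1/2$, and from $J_s\leq s^{-1/2}$ and $\vphi\geq1/2$ otherwise. By Lemma \ref{l:iso}(a), for $L\geq1$ the event $\{S<L^2\}$ contributes $\lesssim L\cA$. This proves \eqref{e:gain}.

By H\"older's inequality and \eqref{e:Gloss},
\[
\kappa\cB_{1/q}\leq(G-R_{1/4}d)^{1-\ve}(\cA+\Gamma)^\ve\leq\cB-(1-\ve)\,w\,R_{1/4}d+G^{1-\ve}\bigl((\cA+\Gamma)^\ve-\cA^\ve\bigr).
\]
We estimate the last term by Lemma \ref{l:GA}. If $\vphi\leq\cA$, it is $\lesssim\ve\Gamma\lesssim\ve\vphi$. If $\vphi=e^r\cA$ with $r>0$, then \eqref{e:gain} with $L^2=1+r$ gives $\Gamma\lesssim(1+r)\cA$, and the term is
\[
\lesssim\vphi\,e^{-\ve r}\bigl((C(1+r))^\ve-1\bigr)\lesssim\ve\log(1/\ve)\,\vphi .
\]
It remains to undo the normalization and take the infimum over all models.
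\end{proof}

\section{The position of the interface}\label{s:trace}

The term $h$ in $\wt\psi_T$ is not controlled by $\psi_T$, since it detects thin layers where $v$ has the wrong sign. It is controlled by the flatness at finer scales.

\begin{lemma}\label{l:trace}
Let $t\leq T/q$ and $t'=10^{-4}t$. Then
\[
\wt\psi_T\lesssim\sqrt{T/t}\;\psi_T+\frac tT\,\kappa_{t',T}\,\wt\psi_t .
\]
\end{lemma}

\begin{proof}
Fix a model. If $\Theta>2\theta$, then $h\lesssim e_T$ by \eqref{e:hcrude}. So suppose that $\Theta\leq2\theta$. Since $R_T=\kappa_{t',T}R_{t'}$, $\kappa_{t',T}R_t\lesssim R_T$ and $e_t\leq\sqrt{T/t}\,e_T$, it is enough to prove that, for all $y$,
\begin{equation}\label{e:trace1}
R_{t'}h(y)\lesssim R_te_t(y)+\Theta^\ve\,t\,\wt\psi_t(y).
\end{equation}
Rescale so that $t'=c=\theta=1$, and let $s=|\ell(y)|$. On $\{|\ell|>1\}$ we have $h\lesssim e_t$. So we only have to estimate
\[
H=R_1(h\one_{\{|\ell|\leq1\}})(y),\qquad\text{which satisfies }H\lesssim e^{-s}.
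\]

Let $(c',\ell',\Theta')$ be any competitor for $\wt\psi_t(y)$, with associated functions $v',e'_t,h'$. Multiply $v',\ell',\Theta',e_t',h'$ by $\min(c',1/c')$, and call the results $v'',\ell'',\Theta'',e'',h''$. This does not increase
\[
Q=(\Theta'')^{-\ve}R_t(e''+h'')(y),
\]
so it suffices to show that $H\lesssim R_te_t(y)+Q$. Moreover, $v''=v$ on $\{v>0\}$ if $c'\geq1$, and on $\{v<0\}$ if $c'\leq1$. We treat the first case; for the second, change the sign of the slab below.

Let $Z=\ell-\ell''$. Write $Z(z)=Z_0+Z_1\ell(z)+Z_2\cdot(z-y)$ with $Z_2\perp\nabla\ell$, and put $\|Z\|=|Z_0|+|Z_1|+|Z_2|$. Where $|\ell|>2|Z|$ we have $h\leq2h''$. If $\|Z\|\leq1/10$, the inequality $|\ell|\leq2|Z|$ implies $|\ell|\leq3|Z_0+Z_2\cdot(z-y)|$. Integrating first in the direction of $\nabla\ell$, we see that this region contributes to $H$ at most
\[
C\|Z\|^2\int_0^\infty\frac{1+\sigma}{\sqrt\sigma}\,e^{-\sigma-(s-1)_+^2/(2\sigma)}\,d\sigma\lesssim e^{-s}\|Z\|^2 .
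\]
So in all cases
\begin{equation}\label{e:trace2}
H\lesssim R_th''(y)+e^{-s}\min(\|Z\|^2,1).
\end{equation}

To estimate $\|Z\|$, choose $\sigma$ uniformly in $[100(1+s),200(1+s)]$, and then condition $y+W_\sigma$ to lie in the slab $\{1\leq\ell\leq2\}$. The resulting law $\pi$ satisfies $\pi(f)\lesssim e^{s/10}R_tf(y)$ for $f\geq0$. If $\pi(e_t)\geq10^{-3}$, then $H\lesssim e^{-s}\lesssim R_te_t(y)$ and we are done. Otherwise $\pi(|v-\ell|>1/2)\leq1/10$. Under $\pi$ and given $\sigma$, the variable $\ell$ has a bounded density on $[1,2]$, and the orthogonal coordinates are independent Gaussians of variance $\sigma\geq1$. Hence $|Z|\gtrsim\|Z\|$ with $\pi$-probability at least $1/2$. At the points of the slab where $|v-\ell|\leq1/2$ we have $v''=v$, so that $Z=(v''-\ell'')-(v-\ell)$, and $|\ell''|\leq2+|Z|$. Therefore
\begin{equation}\label{e:trace3}
\frac{\|Z\|^2}{1+\|Z\|+\Theta''}\lesssim\pi(e''+e_t)\lesssim e^{s/10}R_t(e''+e_t)(y).
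\end{equation}
Let $C_0$ be a large absolute constant. If $\Theta''\leq C_0$, then \eqref{e:trace2} and \eqref{e:trace3} give $H\lesssim R_te_t(y)+Q$. If $\Theta''>C_0$, then $\pi(e'')\gtrsim\Theta''$. Indeed, this is clear when $|\nabla\ell''|\leq\Theta''/2$, and otherwise $\|Z\|\geq\Theta''/4$ and we use the first inequality in \eqref{e:trace3}. Hence $Q\gtrsim e^{-s/10}(\Theta'')^{1-\ve}\gtrsim H$.
\end{proof}

\section{Decay of the flatness coefficients}\label{s:decay}

Let $b=a/(288A)$ and
\[
K_{T,k}=\prod_{i=0}^{k-1}R_{\,bq^{-i}T},\qquad\text{so that }K_{T,k}\lesssim R_{bT}\ \text{ for }k\geq1 .
\]
Using the same model at both scales, we see that
\begin{equation}\label{e:trivial}
K_{T,k}\,\psi_{q^{-k}T}\lesssim_k\psi_T .
\end{equation}
For an absolute constant $c_0>0$ to be fixed below, let
\[
\underline w_T(x)=\sup\{\lambda\geq0:R_{T/4}\one_{\{w_T\geq\lambda\}}(x)\geq c_0\},\qquad D_T=\underline w_T\,d_T .
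\]
The goal of this section is the following estimate.

\begin{proposition}\label{p:decay}
There are absolute constants $k_0$ and $\ve_0>0$ such that, if $\ve\leq\ve_0$, then for all $x$ and $T$,
\[
\min_{1\leq k\leq k_0}K_{T,k}\,\psi_{q^{-k}T}(x)\leq\tfrac12\psi_T(x)+C\,D_T(x).
\]
\end{proposition}

Fix $x$ and a model. If $R_Te_T(x)>\Theta\sqrt T$, we replace $\Theta$ by $R_Te_T(x)/\sqrt T$. This at most doubles $R_Te_T(x)$ and decreases $\Theta^{-\ve}$. So we may assume that the model is normalized and that $R_1e(x)\leq\beta^2$ with $0<\beta^2\leq2$, and we have to find $k$ such that
\begin{equation}\label{e:goal}
K_{1,k}\psi_\tau(x)\leq\tfrac14\beta^2+C\,D_1(x),\qquad\tau=q^{-k}.
\end{equation}
We always take $\tau\leq b/4$. Denote
\[
p=1+|\ell(x)|,\qquad\gamma=4/\sqrt a,\qquad X=\bigl(R_b(u^+)^2(x)\cdot R_b(u^-)^2(x)\bigr)^{1/4}.
\]
For small absolute constants $\beta_0$ and $\eta_0$, we distinguish three cases.
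\begin{itemize}
\item[I.] (Flat.) $\beta\leq\beta_0e^{-\gamma p}$.
\item[II.] (One phase is negligible.) $X\leq\eta_0\beta^4$.
\item[III.] Neither I nor II holds.
\end{itemize}
The implicit constants in Cases I and II do not depend on $\beta_0,\eta_0$. Those in Case III may do so.

In Case II, take the least $k$ with $\tau\leq b/4$. Choose $c_1$ so that $R_b(c_1u^+-c_1^{-1}u^-)^2(x)=2X^2$, and use the model $(c_1,0,X)$ at every point. This gives $K_{1,k}\psi_\tau(x)\lesssim X^{1-\ve}\leq X^{1/2}$, and \eqref{e:goal} holds if $\eta_0$ is small.

In Case III we apply Lemma \ref{l:minor} with $t=b$. Since $1/\sqrt{2Ab}=3\gamma$ and $\beta>\beta_0e^{-\gamma p}$, it gives $X\lesssim\beta^{10}p^{-4}$ when $p$ is large in terms of $\beta_0$. As Case II fails, we conclude that
\begin{equation}\label{e:III}
p\lesssim1,\qquad\beta\approx1,\qquad R_b(u^\pm)^2(x)\approx1\qquad\text{in Case III.}
\end{equation}
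From now on we are in Case I or Case III.

\subsection{Balancing the two phases}
Let $t=a/q$, $M^\pm=R_am_t^\pm(x)$ and $c'=\sqrt{M^-/M^+}$. Put
\[
v'=c'u^+-u^-/c',\qquad\cD=\Bigl(\sqrt{c'm_t^+}-\sqrt{m_t^-/c'}\Bigr)^2 .
\]
Since $m_a^\pm(x)=q^{-1}m_t^\pm(x)+(1-q^{-1})M^\pm$ and the geometric mean is superadditive,
\begin{equation}\label{e:Dd}
R_a\cD(x)=2\sqrt{M^+M^-}-2R_ag_t(x)\leq4\,d_1(x).
\end{equation}

\begin{lemma}\label{l:balance}
If $\beta_0$ and $c_0$ are small enough, then $\underline w_1(x)\gtrsim1$. Further, there is an affine function $\ell'$ such that, with $\rho=1+|\ell'|$ and $e'=(v'-\ell')^2/\rho$,
\[
R_{4t}\,e'(x)\lesssim\beta^2 .
\]
In Case I, $|\nabla\ell'|\approx1$ and $\rho(x)\approx p$. In Case III, $\ell'=0$.
\end{lemma}

\begin{proof}
Let $\hat x$ be a random point whose law is the kernel of $R_{1/4}$ at $x$, and let $\vphi=R_1(e+h)$. By \eqref{e:hcrude}, $\E\vphi(\hat x)\lesssim\beta$.

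\emph{Case I.} Here $\theta\geq1/2$, because $1-\theta\leq\beta^2$. With probability at least $1/2$ we have $\vphi(\hat x)\lesssim\beta$ and $|\ell(\hat x)|\leq p+3$. Since $\beta\leq\beta_0e^{-6p}$, on this event Lemma \ref{l:GA} gives first $\vphi(\hat x)\lesssim\cA_1(\hat x)$ and then $G_1(\hat x)\lesssim\cA_1(\hat x)$. So $\underline w_1(x)\gtrsim1$.

Suppose that $\ell(x)\geq0$, the other case being symmetric, and let $s=\ell(x)/\theta\leq2p$. If $u^\pm$ is replaced by $\ell_\pm$ in the definition of $M^\pm$, the result is the same number $M_0\gtrsim e^{-s\sqrt{2/a}}$ for both signs. As $|u^\pm-\ell_\pm|\leq|v-\ell|$,
\[
|M^\pm-M_0|\lesssim R_a|v-\ell|(x)\lesssim\beta\sqrt p,\qquad\text{and so}\qquad|c'-1|\lesssim\beta\sqrt p\,e^{s\sqrt{2/a}}\lesssim\beta_0 .
\]
Take $\ell'=c'\ell$. Then $v'-\ell'=c'(v-\ell)+(c'-1/c')u^-$, so $e'\lesssim e+|c'-1|^2\ell_-^2$. This suffices, because $R_{4t}(\ell_-^2)(x)\lesssim e^{-s\sqrt{50/a}}$ and $p\leq1+s$.

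\emph{Case III.} By Lemmas \ref{l:minor} and \ref{l:small}, $\|u^\pm(x+W_\sigma)\|_2\lesssim e^{2\sigma}$. So by \eqref{e:III} and monotonicity there is $\sigma_0\approx1$ with $\|u^\pm(x+W_{\sigma_0})\|_2\gtrsim1$. By \eqref{e:U}, for $2\sigma_0\leq\sigma\leq6\sigma_0$ both the $L^{3/2}$ and the $L^2$ norm of $u^\pm(x+W_\sigma)$ are $\approx1$. Thus $\PP(u^\pm(x+W_\sigma)\geq\eta)\geq\eta$ for some $\eta\approx1$.

Let $\sigma\in[2\sigma_0,4\sigma_0]$ and $s\in[\sigma_0,2\sigma_0]$. The function $P_su^--u^-$ is nonnegative, and equals $P_su^-$ on $\{u^+>0\}$. By \eqref{e:borell},
\[
P_{\sigma+s}u^-(x)-P_\sigma u^-(x)\geq\eta\,\PP\bigl(u^+(x+W_\sigma)>0,\ u^-(x+W_{\sigma+s})\geq\eta\bigr)\gtrsim1 .
\]
Now $M^-=\frac12R_aR_t\Delta u^-(x)$ is the integral of $\partial_\sigma P_\sigma u^-(x)\geq0$ against a fixed positive continuous density on $(0,\infty)$. So $M^-\gtrsim1$, and likewise $M^+\gtrsim1$. Also $M^\pm\lesssim1$. Hence $c'\approx1$ and $R_{4t}(v')^2(x)\lesssim1\approx\beta^2$.

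Applying \eqref{e:borell} to two conditionally independent continuations of $W_\sigma$, we get $P_\sigma[P_s\chi\,(1-P_s\chi)](x)\gtrsim1$ for the same $\sigma$ and $s$. So $\E\cA_1(\hat x)\gtrsim1$. Since $\cA_1\lesssim1$, there is $c_0$ such that, with probability at least $c_0$, $\cA_1(\hat x)\gtrsim1$ and $\vphi(\hat x)\lesssim1$. By Lemma \ref{l:GA}, $\underline w_1(x)\gtrsim1$.
\end{proof}

It is therefore enough to prove \eqref{e:goal} with $d:=d_1(x)$ in place of $D_1(x)$.

\subsection{A smooth approximation}
Define
\[
V=P_tR_t^2v',\qquad Y=\bigl(P_tR_{2t}\,(e')^{3/4}\bigr)^{4/3}.
\]
By H\"older's inequality, $(P_tR_{2t}|v'-\ell'|^{5/4})^{4/5}\lesssim\sqrt{\rho Y}$. We have $V-\ell'=P_tR_t^2(v'-\ell')$ and $\Delta V=\frac2tP_tR_t(R_t-I)(v'-\ell')$. So \eqref{e:deriv} gives
\begin{equation}\label{e:Vbound}
|V-\ell'|+|\nabla V-\nabla\ell'|+|\nabla^2V|+|\Delta V|+|\nabla\Delta V|\lesssim\sqrt{\rho Y}.
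\end{equation}
Since $|v'|$ is subharmonic, we also have
\begin{equation}\label{e:vbound}
|v'|\leq P_tR_t^2|v'|\lesssim\rho+\sqrt{\rho Y}.
\end{equation}
We say that a random point $\xi$ is \emph{admissible} if $\E f(\xi)\lesssim R_tf(x)$ for all $f\geq0$.

\begin{lemma}\label{l:UI}
Let $\xi$ be admissible. For every event $E$ of probability at most $\pi\leq1$,
\begin{equation}\label{e:UI}
\E[Y(\xi);E]\lesssim\beta^2\,\vartheta(\pi),\qquad\text{where }\vartheta(\pi)=\exp\bigl(-C^{-1}\sqrt{\log(1/\pi)}\bigr).
\end{equation}
Moreover, for every $L\geq1$,
\begin{equation}\label{e:error}
\E\Bigl[\frac{(v'-V)^2+(\Delta V)^2}\rho(\xi)\Bigr]\lesssim L\,d+\E[Y(\xi);Y(\xi)>L^2].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:nelson} and Jensen's inequality, for $1\leq r\leq1+t/(4\sigma)$,
\[
\|Y(x+W_\sigma)\|_r\leq P_{\sigma+t}R_{2t}e'(x)\lesssim e^{\sigma/(4t)}\beta^2 .
\]
To prove \eqref{e:UI} it suffices to treat $\xi=x+W_\sigma$, with $\sigma$ exponential of mean $t$, since the distribution function of $Y(\xi)$ is in general dominated by a multiple of this one. For $\Lambda\geq1$, the part $\{\sigma>\Lambda t\}$ contributes $\lesssim e^{-\Lambda/2}\beta^2$. On the rest, H\"older's inequality with $r=1+1/(4\Lambda)$ gives $\lesssim\pi^{1/(5\Lambda)}\beta^2$. Take $\Lambda=1+\sqrt{\log(1/\pi)}$.

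Let $f=v'-R_tv'=-t(c'm_t^+-m_t^-/c')$, so that $f^2\lesssim\cD\cdot R_t|v'|$. By \eqref{e:res},
\[
v'-V=f+R_tf+\frac1t\int_0^tP_sR_tf\,ds,\qquad\Delta V=-\frac2tP_tR_tf .
\]
Both functions are $\lesssim\cL|f|$, with $\cL=I+R_t$. By the Cauchy--Schwarz inequality, subharmonicity and \eqref{e:vbound},
\[
(v'-V)^2+(\Delta V)^2\lesssim\cL\cD\cdot\cL R_t|v'|\lesssim\cL\cD\cdot(\rho+\sqrt{\rho Y}).
\]
Where $Y\leq L^2\rho$, this is $\lesssim L\rho\,\cL\cD$, and $\E\,\cL\cD(\xi)\lesssim d$ by \eqref{e:Dd}. Where $Y>L^2\rho$, the left side is $\lesssim\rho Y$ by \eqref{e:Vbound} and \eqref{e:vbound}.
\end{proof}

Let $y$ be a random point whose law is the kernel of $K_{1,k}$ at $x$. Given $y$, let $z$ and $z'$ be distributed according to the kernels of $R_\tau$ and $R_{2\tau}$ at $y$. The three points are admissible. Let $\mathsf L_y$ be the first order Taylor polynomial of $V$ at $y$. It\^o's formula, applied to $V$ and to $\nabla V$, gives
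\[
P_\sigma(V-\mathsf L_y)^2(y)\lesssim\sigma\int_0^\sigma P_s\bigl(|\nabla^2V|^2+|\Delta V|^2+\sigma|\nabla\Delta V|^2\bigr)(y)\,ds .
\]
Averaging in $\sigma$, we obtain
\begin{equation}\label{e:taylor}
Q_y^2:=\tau^{-2}R_\tau(V-\mathsf L_y)^2(y)\lesssim R_{2\tau}\bigl(|\nabla^2V|^2+|\Delta V|^2+\tau|\nabla\Delta V|^2\bigr)(y).
\end{equation}
We will estimate $K_{1,k}\psi_\tau(x)=\E\,\psi_\tau(y)$ by choosing a model $(c',\ell_y,\Theta_y)$ for each $y$.

\subsection{The proof of \eqref{e:goal} in Case I}
Call $y$ \emph{good} if $\rho(y)Y(y)\leq c_2$, for a small absolute constant $c_2$. By Chebyshev's inequality, $y$ fails to be good with probability $\lesssim\E\sqrt{\rho Y}(y)\lesssim\beta\sqrt p\lesssim\beta_0$. Let $\ell_y=\mathsf L_y$ if $y$ is good, and $\ell_y=\ell'$ otherwise. Let $\Theta_y=|\nabla\ell_y|$, which is $\approx1$ by \eqref{e:Vbound}. Then
\[
\E\,\psi_\tau(y)\lesssim\tau^{-3/2}\,\E\,\Xi,\qquad\Xi=\frac{(v'(z)-\ell_y(z))^2}{1+|\ell_y(z)|}.
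\]
Let $\delta_y=\ell_y-\ell'$, and let $\zeta$ be the sum of the absolute values of the components of $z-y$ along $\nabla\ell'$ and along $\nabla\delta_y$. Then $\PP(\zeta>r)\lesssim e^{-r/\sqrt{2\tau}}$, $|\rho(z)-\rho(y)|\lesssim\zeta$, and
\[
|\delta_y(z)|\leq\tfrac14(1+\zeta),\qquad\delta_y(z)^2\lesssim\rho(y)Y(y)(1+\zeta)^2 .
\]
Let $E$ be the event that $y$ is good and $\zeta\leq1$. On $E$ we have $1+|\ell_y(z)|\approx\rho(z)\approx\rho(y)$, and so
\[
\Xi\lesssim\frac{(v'-V)^2}\rho(z)+\frac{(V-\mathsf L_y)^2(z)}{\rho(y)}.
\]
Outside $E$ we use the bound
\[
\Xi\lesssim\frac{(v'-V)^2}\rho(z)+\bigl(Y(y)+Y(z)\bigr)(1+\zeta)^3 .
\]
If $|\delta_y(z)|\leq\rho(z)/2$, it follows from \eqref{e:Vbound}, since then $1+|\ell_y(z)|\geq\rho(z)/2$. If not, then $\rho(z)+\rho(y)\lesssim1+\zeta$, and \eqref{e:vbound} gives $\Xi\lesssim\delta_y(z)^2+\rho(z)Y(z)$, which again implies it.

We now take expectations. We apply \eqref{e:UI} to the events $\{2^j<\zeta\leq2^{j+1}\}$, $j\geq0$, and to the event that $y$ is not good. This yields
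\[
\E\bigl[(Y(y)+Y(z))(1+\zeta)^3;E^c\bigr]\lesssim\beta^2\bigl(\exp(-C^{-1}\tau^{-1/4})+\vartheta(C\beta_0)\bigr).
\]
In the same way, by \eqref{e:taylor} and \eqref{e:Vbound},
\[
\E\,\frac{(V-\mathsf L_y)^2(z)}{\rho(y)}\lesssim\tau^2\,\E\bigl[Y(z')\,(1+|\nabla\ell'\cdot(z'-y)|)\bigr]\lesssim\tau^2\beta^2 .
\]
Finally we use \eqref{e:error} with $L=1$, noting that $\PP(Y(z)>1)\lesssim\beta_0$. Altogether,
\[
\E\,\psi_\tau(y)\lesssim\Bigl(\tau^{1/2}+\tau^{-3/2}\exp(-C^{-1}\tau^{-1/4})+\tau^{-3/2}\vartheta(C\beta_0)\Bigr)\beta^2+\tau^{-3/2}d .
\]
Choosing first $\tau$ and then $\beta_0$, we obtain \eqref{e:goal}.

\subsection{The proof of \eqref{e:goal} in Case III}
Now $\rho=1$ and $\beta\approx1$. The point is that $\nabla V$ is rarely small where $\nabla^2V$ is not. For $0<r<1$, the function $\Psi=\sqrt{r^2+|\nabla V|^2}$ satisfies
\[
\Delta\Psi\geq r^2\,\Psi^{-3}|\nabla^2V|^2-|\nabla\Delta V|,\qquad R_t\Delta\Psi(x)\leq\tfrac2tR_t\Psi(x)\lesssim1 .
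\]
Hence
\[
\E\bigl[|\nabla^2V(z')|^2;\,|\nabla V(z')|\leq2r\bigr]\lesssim r .
\]
By It\^o's formula, $\PP(|\nabla V(z')-\nabla V(y)|>r)\lesssim\tau/r^2$. Writing $\theta_y=|\nabla V(y)|$, we deduce from \eqref{e:taylor} and \eqref{e:UI} that, for $\tau\ll r^2$,
\begin{equation}\label{e:crit}
\E[Q_y^2;\,\theta_y\leq r]\lesssim r+\vartheta(C\tau/r^2)+\E|\Delta V(z')|^2,\qquad\E\,Q_y^2\lesssim1 .
\end{equation}
Take $\ell_y=\mathsf L_y$. Let $\Theta_y=\theta_y$ if $\theta_y>r$, and $\Theta_y=\theta_y+\sqrt\tau\,(Q_y+r)$ otherwise. In both cases $\Theta_y\geq r\sqrt\tau$, and therefore
\[
(r\sqrt\tau)^\ve\,\E\,\psi_\tau(y)\lesssim\frac{\E(v'-V)^2(z)}{r\tau^2}+\frac{\sqrt\tau}r\,\E\,Q_y^2+\E[Q_y+r;\,\theta_y\leq r].
\]
We use \eqref{e:crit}, the bound $(\E|\Delta V(z')|^2)^{1/2}\leq r+r^{-1}\E|\Delta V(z')|^2$, and Lemma \ref{l:UI}. For large $L$, the right side is
\[
\lesssim\sqrt r+\frac{\sqrt\tau}r+\vartheta(C\tau/r^2)^{1/2}+\frac{\vartheta(C/L^2)+L\,d}{r\tau^2}.
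\]
Choose $r$, then $\tau$, then $L$, and finally $\ve_0$ so that $(r\sqrt\tau)^{-\ve_0}\leq2$. Since $\beta\approx1$, we get \eqref{e:goal}. This finishes the proof of Proposition \ref{p:decay}. \qed

\section{The proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{Summation over scales}
We say that a pair is \emph{flat at $\xi$, with slopes $k^\pm>0$}, if for some unit vector $\nu$ we have $r^{-1}u^\pm(\xi+rx)\to k^\pm(\nu\cdot x)_\pm$ in $L^1_{loc}$ as $r\to0$.

\begin{proposition}\label{p:pair}
There is an absolute constant $\ve>0$ such that the following holds. Suppose that a pair in $\R^N$ satisfies
\begin{equation}\label{e:growth}
\sup_{B(x,r)}u^+\cdot\sup_{B(x,r)}u^-\leq r^2e^{2(|x|+r)}\quad\text{for all }x\in\R^N,\ r>0 .
\end{equation}
Let $E\subset B(0,1)$ be a Borel set of $\sigma$-finite $\HH^{N-1}$ measure, at each point of which the pair is flat. Then
\[
\int_E(k^+k^-)^{(1-\ve)/2}\,d\HH^{N-1}\lesssim_N1 .
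\]
\end{proposition}

\begin{proof}
Let $T_j=q^{-j}T_0$, and write $j$ instead of $T_j$ in subscripts. Let $\varpi(x)=e^{-2|x|}$ and $\langle f\rangle=\int f\varpi\,dx$. Each averaging operator $K$ used at scale $T_j$ satisfies $|K\varpi-\varpi|\leq C_N\sqrt{T_j}\,\varpi$. We take $T_0=T_0(N)$ so small that the numbers $a_j=\prod_{i<j}(1-C_N\sqrt{T_i})$ are at least $1/2$, and that $\varpi\geq\varpi(x)/2$ with probability at least $1-c_0/2$ under the kernel of $R_{T_j/4}$ at $x$. Then $R_{T_j/4}(\varpi w_j)\gtrsim\varpi\,\underline w_j$.

By \eqref{e:growth}, $(R_T(u^+)^2\cdot R_T(u^-)^2)^{1/4}(x)\lesssim_N\sqrt T\,e^{|x|}$. Using models with $\ell=0$, we get the a priori bound
\begin{equation}\label{e:apriori}
\langle\wt\psi_j\rangle+\langle\cB_j\rangle\lesssim_Nq^{j/2}.
\end{equation}
Fix $j_0\geq0$ and let $\lambda_j=\min(1,q^{-3(j-j_0)/4})$. Set
\[
\mathbf S=\sum_{j\geq0}\lambda_j\langle\psi_j\rangle,\qquad\wt{\mathbf S}=\sum_{j\geq0}\lambda_j\langle\wt\psi_j\rangle,\qquad\mathbf D=\sum_{j\geq0}\lambda_j\langle D_j\rangle .
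\]
The first two sums are finite by \eqref{e:apriori}. Lemma \ref{l:trace} with $t=q^{-k}T$ gives $\wt{\mathbf S}\lesssim q^{k/2}\mathbf S+q^{-k/4}\wt{\mathbf S}$. Taking $k$ large, we get $\wt{\mathbf S}\lesssim\mathbf S$.

Next we show that $\mathbf S\lesssim\langle\psi_0\rangle+\mathbf D$. Fix $j_1$, and let
\[
\Sigma_j=\sum_{i=j}^{j_1}\lambda_iK_{j,i-j}\psi_i,\qquad\Sigma'_j=\sum_{i=j}^{j_1}\lambda_iK_{j,i-j}D_i .
\]
Given $x$, let $k$ attain the minimum in Proposition \ref{p:decay}, and let $C_2$ be the constant there. By \eqref{e:trivial}, there is an absolute constant $C_1$ such that
\[
\Sigma_j(x)\leq C_1\lambda_j\psi_j(x)+K_{j,k}\Sigma_{j+k}(x).
\]
Since $\lambda_j$ is nonincreasing, Proposition \ref{p:decay} and downward induction on $j$ give $\Sigma_j\leq2C_1\lambda_j\psi_j+2C_1C_2\Sigma'_j$. We take $j=0$, integrate against $\varpi$ and let $j_1\to\infty$. Thus
\begin{equation}\label{e:SD}
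\wt{\mathbf S}\lesssim\mathbf S\lesssim\langle\psi_0\rangle+\mathbf D .
\end{equation}

Let $b_j=a_j\langle\cB_j\rangle$. By Lemma \ref{l:bellman} and the symmetry of the operators,
\[
b_{j+1}\leq a_j\langle\kappa_j\cB_{j+1}\rangle\leq b_j-C^{-1}\langle D_j\rangle+C\ve\log(1/\ve)\,\langle\wt\psi_j\rangle .
\]
We multiply by $\lambda_j$ and sum by parts. As $\lambda_{j_0}-\lambda_{j_0+1}\geq1/2$, we obtain
\[
b_{j_0+1}+\mathbf D\lesssim b_0+\ve\log(1/\ve)\,\wt{\mathbf S}<\infty .
\]
Here and in \eqref{e:SD} the constants are absolute. So we can fix an absolute $\ve\leq\ve_0$ for which $\mathbf D$ is absorbed. Since $j_0$ is arbitrary,
\begin{equation}\label{e:Bbound}
\sup_j\,\langle\cB_j\rangle\lesssim\langle\cB_0\rangle+\langle\psi_0\rangle\lesssim_N1 .
\end{equation}

Let $\xi\in E$ and $r_j=\sqrt{T_j}$. After rescaling by $r_j$ around $\xi$, the measures $\Delta u^\pm$ converge vaguely to $k^\pm$ times the surface measure of a hyperplane, and $\chi$ converges in $L^1_{loc}$ to the indicator of a half-space. By Fatou's lemma,
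\[
(k^+k^-)^{(1-\ve)/2}(\xi)\lesssim_N\liminf_{j\to\infty}r_j^{1-N}\int_{B(\xi,r_j)}\cB_j\,dx .
\]
Up to a null set, $E$ is an increasing union of sets $E'$ such that $\HH^{N-1}(E'\cap B(x,r))\lesssim_Nr^{N-1}$ for all $x$ and all $r\leq r(E')$; see \cite[Chapter 6]{Ma}. We integrate over $E'$ and use Fatou's lemma, Fubini's theorem and \eqref{e:Bbound}.
\end{proof}

\subsection{From Green functions to a pair}
We prove Theorem \ref{t:main} with $\alpha_0=(1-\ve)/2$. In the rest of the paper the implicit constants may depend on $n$ and $r_0$. Assume that $x_1=0$. Let $\EE(x)=c_n|x|^{1-n}$ be the fundamental solution of $-\Delta$, and let
\[
u_i(x)=\EE(x-x_i)-\int\EE(x-z)\,d\omega^i(z).
\]
This function is the Green function in $\Omega^i$, and it vanishes quasi-everywhere outside $\Omega^i$. It satisfies $0\leq u_i\leq\EE(\cdot-x_i)$, and away from $x_i$ it is subharmonic with $\Delta u_i=\omega^i$; see \cite[Chapters 5 and 6]{AG}.

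Let $x^*=x/|x|^2$, and let $\wt u_i(x)=|x|^{1-n}u_i(x^*)$ be the Kelvin transform. It is bounded near the origin, so it extends subharmonically across it. The function $\wt u_1$ is bounded and subharmonic in all of $\R^{n+1}$. The function $\wt u_2$ has a pole at $x_2$, where it equals $\EE(\cdot-x_2)$ plus a harmonic function, and $\wt u_2\gtrsim1$ in $B(x_2,r_0/8)$. We replace $\EE(\cdot-x_2)$ by its convolution with a radial mollifier supported in $B(0,r_0/16)$. After this change, $\wt u_i\lesssim1$ and $\Delta\wt u_i\geq-\Lambda^2\wt u_i$ for some $1\leq\Lambda\lesssim1$.

On the rectifiable set $F^*$, the measure $\Delta\wt u_i$ has density
\begin{equation}\label{e:kelvin}
\wt k_i(x)=|x|^{-n-1}k_i(x^*).
\end{equation}
We claim that $(\wt u_1,\wt u_2)$ is flat, with slopes $\wt k_1,\wt k_2$, at $\HH^n$-a.e.\ $\xi\in F^*$; here $\HH^n$ is normalized to be surface measure. For a.e.\ $\xi$, the Laplacians of $u_{i,r}=r^{-1}\wt u_i(\xi+r\,\cdot)$ converge vaguely to $\wt k_i(\xi)\HH^n|_H$, for a hyperplane $H$ independent of $i$ \cite{Ma}. On a fixed ball $B(0,R)$, write $u_{i,r}$ as a nonnegative harmonic function $h_{i,r}$ minus a Green potential. The potentials are precompact in $L^1_{loc}$. If $h_{1,r}(0)\to\infty$ along a sequence, then $u_{1,r}\to\infty$ locally in measure. Hence $u_{2,r}\to0$ locally in measure, so $h_{2,r}(0)$ stays bounded and $u_{2,r}\to0$ in $L^1_{loc}$. This contradicts $\wt k_2(\xi)>0$. By symmetry, both families $u_{i,r}$ are precompact in $L^1_{loc}(\R^{n+1})$.

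For any limit $(u_{1,0},u_{2,0})$, the function $f=u_{1,0}/\wt k_1(\xi)-u_{2,0}/\wt k_2(\xi)$ is harmonic in $\R^{n+1}$, and $f_+=u_{1,0}/\wt k_1(\xi)$ has Laplacian $\HH^n|_H$. Thus $f$ is positive on one side of $H$ and negative on the other. It is therefore linear, with slope $1$. Its orientation does not depend on the sequence, because $r\mapsto u_{1,r}$ is continuous in $L^1_{loc}$. This proves the claim.

Now we add one variable. The functions
\[
U_i(x,s)=\wt u_i(x)\,e^{\Lambda s}
\]
are nonnegative and subharmonic in $\R^{n+2}$, and $U_1U_2=0$. By Lemma \ref{l:acf}, and trivially for $r\geq1$, the product of their suprema over $B((x,s),r)$ is $\lesssim r^2e^{2\Lambda(|s|+r)}$. In particular, $\wt k_1\wt k_2\lesssim1$ a.e.\ on $F^*$. Further, for $x_0\in\R^{n+1}$ and $0<r\leq1/\Lambda$, the functions $(Cr)^{-1}U_i((x_0,0)+r\,\cdot)$ form a pair satisfying \eqref{e:growth}. The functions $U_i$ are flat at a.e.\ point of $F^*\times\R$, with slopes $\wt k_ie^{\Lambda s}$. So Proposition \ref{p:pair} gives
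\[
\int_{F^*\cap B(x_0,r/2)}(\wt k_1\wt k_2)^{\alpha_0}\,d\HH^n\lesssim r^n .
\]
On $F_R^*$ we have $|x|\approx1/R$. We cover this set by boundedly many balls of radius $\approx1/R$. By \eqref{e:kelvin}, $k_1k_2\lesssim R^{-2(n+1)}$ a.e.\ on $F_R$, and
\[
\int_{F_R}(k_1k_2)^{\alpha_0}d\HH^n\approx R^{2n-2\alpha_0(n+1)}\int_{F_R^*}(\wt k_1\wt k_2)^{\alpha_0}d\HH^n\lesssim R^{\,n-2\alpha_0(n+1)} .
\]
Theorem \ref{t:main} is proved. \qed

\section{Proof of Corollaries \ref{coro1} and \ref{coro2}}

Denote $\Sigma_t=\{x\in F:k_1(x)k_2(x)>t\}$.

\begin{proof}[Proof of Corollary \ref{coro1}]
By the pointwise bound in Theorem \ref{t:main}, $\Sigma_t\cap F_R$ is a null set unless $R\lesssim t^{-1/(2n+2)}$. Since $n-2\alpha_0(n+1)>0$, Chebyshev's inequality and summation over dyadic $R$ give
\[
\HH^n(\Sigma_t)\lesssim t^{-\alpha_0}\sum_{1\leq R\lesssim t^{-1/(2n+2)}}R^{\,n-2\alpha_0(n+1)}\lesssim t^{-\frac n{2n+2}}.
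\]
This is (a), and (b) follows because $k_1k_2\lesssim1$. By (a) and a dyadic decomposition,
\[
(\omega^1\wedge\omega^2)(\R^{n+1}\setminus\Sigma_t)\leq\int_{F\setminus\Sigma_t}(k_1k_2)^{1/2}\,d\HH^n\lesssim t^{\frac1{2n+2}}.
\]
So (c) holds for $\Sigma=\Sigma_t$, with $t$ a small multiple of $\delta^{2n+2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro2}]
Let $B=B(x_1,R)$. By Theorem \ref{t:main}, $\int_{F\cap B}(k_1k_2)^{\alpha_0}d\HH^n\lesssim_R1$. Hence
\[
\HH^n(\Sigma_t\cap B)\lesssim_Rt^{-\alpha_0},\qquad(\omega^1\wedge\omega^2)(B\setminus\Sigma_t)\lesssim_Rt^{\frac12-\alpha_0}.
\]
The corollary follows with $M=2\alpha_0/(1-2\alpha_0)$.
\end{proof}

\begin{thebibliography}{AMTV}

\bibitem[ACF]{ACF} H.~W. Alt, L.~A. Caffarelli and A.~Friedman, \emph{Variational problems with two phases and their free boundaries}, Trans. Amer. Math. Soc. \textbf{282} (1984), 431--461.

\bibitem[AG]{AG} D.~H. Armitage and S.~J. Gardiner, \emph{Classical potential theory}, Springer, London, 2001.

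\bibitem[AMT1]{AMT1} J.~Azzam, M.~Mourgoglou and X.~Tolsa, \emph{Mutual absolute continuity of interior and exterior harmonic measure implies rectifiability}, Comm. Pure Appl. Math. \textbf{70} (2017); arXiv:1602.01397.

\bibitem[AMT2]{AMT2} J.~Azzam, M.~Mourgoglou and X.~Tolsa, \emph{A two-phase free boundary problem for harmonic measure and uniform rectifiability}, Trans. Amer. Math. Soc. \textbf{373} (2020); arXiv:1710.10111.

\bibitem[AMTV]{AMTV} J.~Azzam, M.~Mourgoglou, X.~Tolsa and A.~Volberg, \emph{On a two-phase problem for harmonic measure in general domains}, Amer. J. Math. \textbf{141} (2019); arXiv:1609.06133.

\bibitem[BL]{BL} D.~Bakry and M.~Ledoux, \emph{L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator}, Invent. Math. \textbf{123} (1996), 259--281.

\bibitem[Bi1]{Bi1} C.~J. Bishop, \emph{A characterization of Poissonian domains}, Ark. Mat. \textbf{29} (1991), 1--24.

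\bibitem[Bi2]{Bi2} C.~J. Bishop, \emph{Some questions concerning harmonic measure}, in: Partial differential equations with minimal smoothness and applications, IMA Vol. Math. Appl. 42, Springer, New York, 1992, 89--97.

\bibitem[Bo]{Bo} C.~Borell, \emph{Positivity improving operators and hypercontractivity}, Math. Z. \textbf{180} (1982), 225--234.

\bibitem[CS]{CS} L.~Caffarelli and S.~Salsa, \emph{A geometric approach to free boundary problems}, Grad. Stud. Math. 68, Amer. Math. Soc., 2005.

\bibitem[GT]{GT} D.~Girela-Sarri\'on and X.~Tolsa, \emph{The Riesz transform and quantitative rectifiability for general Radon measures}, Calc. Var. Partial Differential Equations \textbf{57} (2018).

\bibitem[KPT]{KPT} C.~Kenig, D.~Preiss and T.~Toro, \emph{Boundary structure and size in terms of interior and exterior harmonic measures in higher dimensions}, J. Amer. Math. Soc. \textbf{22} (2009), 771--796.

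\bibitem[Ma]{Ma} P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge Univ. Press, 1995.

\bibitem[Ne]{Ne} E.~Nelson, \emph{The free Markoff field}, J. Funct. Anal. \textbf{12} (1973), 211--227.

\bibitem[Ts]{Ts} B.~Tsirelson, \emph{Triple points: from non-Brownian filtrations to harmonic measures}, Geom. Funct. Anal. \textbf{7} (1997), 1096--1142.

\end{thebibliography}

\end{document}
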